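\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\newcommand{\won}{{\boldsymbol 1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walk avoiding its past convex hull]
{On the speed of a random walk avoiding its past convex hull in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} 60K35.
Secondary 60G50, 60F10, 52A22.}
\thanks{\textit{Key words:}\quad conic intrinsic volumes, convex hull,
large deviations, rancher, self-interacting random walk, speed}

\begin{abstract}
The rancher of Angel, Benjamini and Vir\'ag is a random walk in $\R^d$ with
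uniform unit steps which may never step into the convex hull of its past.
Zerner proved that its lim inf speed is positive if $d=2$. We prove this for
every $d\geq 2$, with an exponential estimate which holds uniformly in the past.
We also show that the lim inf and lim sup speeds are of order $e^{-\Theta(d)}$:
both lie between $2^{-36d}$ and $18d\,2^{-d/10}$. In the plane the lim inf speed
is at least $0.03$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. The \textit{rancher}, defined by Angel, Benjamini and Vir\'ag
\cite{ABV}, is the following process $(X_n)_{n\geq0}$ in $\R^d$. Put $X_0=0$,
and write $K_n$ for the convex hull of $X_0,\ldots,X_n$ and $K_n^o$ for its
interior. Given $X_0,\ldots,X_n$, the point $X_{n+1}$ is uniformly distributed
among those $x$ with $\|x-X_n\|=1$ for which the segment from $X_n$ to $x$
misses $K_n^o$. The law of a step can thus depend on arbitrarily old parts of
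the path.

For $d=2$ it was shown in \cite{ABV} that $\limsup\|X_n\|/n$ is positive, and
simulations reported there give a speed of about $0.314$. Zerner
\cite[Theorem 1]{Z} proved, again for $d=2$, that $P[\|X_n\|\leq cn]$ decays
exponentially for some $c>0$, so that the lim inf speed is positive too.
One of the closing questions of \cite{ABV} is whether the speed remains positive
in higher dimensions, or whether $\|X_n\|$ might be as small as $O(\sqrt n)$.
Comets, Menshikov and Wade \cite{CMW} established a positive limiting speed and
a limiting direction in all dimensions for a variant which remembers only the
origin and a fixed number of recent positions. For the rancher itself we know of
no result on positivity of the speed for $d\geq3$.

Our main result answers this question.

\begin{theorem}\label{main}
Let $d\geq2$ and $c_d:=2^{-36d}$. Then for all $m,n\geq0$,
\begin{equation}\label{ldp}
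P\left[\|X_{m+n}-X_m\|\leq c_dn\mid X_0,\ldots,X_m\right]\leq 4\exp(-c_d^2n)
\qquad\mbox{$P$-a.s.}
\end{equation}
In particular, $\liminf_{n\to\infty}\|X_n\|/n\geq c_d$ almost surely.
\end{theorem}

The exponential dependence on $d$ is optimal up to the constant in the exponent.

\begin{theorem}\label{upper}
Let $d\geq2$ and $c_d':=18d\,2^{-d/10}$. Then
\[
\limsup_{n\to\infty}\frac1n\log P\left[\|X_n\|>c_d'n\right]<0 .
\]
In particular, $\limsup_{n\to\infty}\|X_n\|/n\leq c_d'$ almost surely.
\end{theorem}

In the plane a separate short argument gives Zerner's estimate with a constant
which is about a tenth of the simulated speed.

\begin{theorem}\label{plane}
Let $d=2$. Then
\[
\limsup_{n\to\infty}\frac1n\log P\left[\|X_n\|\leq 0.03\,n\right]<0 .
\]
In particular, $\liminf_{n\to\infty}\|X_n\|/n\geq0.03$ almost surely.
\end{theorem}

We do not prove that $\|X_n\|/n$ or $X_n/\|X_n\|$ converges. These conjectures
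of \cite{ABV} are left open, also for $d=2$.

The planar proofs in \cite{ABV} and \cite{Z} follow the two edges of $K_n$ which
meet at $X_n$. The main geometric input for Theorem \ref{main} is instead that
the drift of the walk is an outer normal of $K_n$ at $X_n$. Deterministic curves
whose velocity has this property are time reversals of self-contracted curves,
and their length is bounded by a multiple of their diameter. This was shown in
\cite{MP} and \cite{DDDL} by means of the mean width, which we shall use for
Theorem \ref{upper}, and in \cite{ST} for arbitrary norms by an inductive
argument. Proposition \ref{key} below is a counterpart of these bounds for a
process whose noise may be much larger than its drift.

Section 2 fixes the notation. Section 3 contains estimates for the drift and for
the frequency with which the hull obstructs the walker. In Section 4 we compare
the elapsed time with the displacement and with the drift accumulated in a
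subspace, by downward induction on the dimension of that subspace. Theorem
\ref{main} is deduced in Section 5. Sections 6 and 7 contain the proofs of
Theorems \ref{upper} and \ref{plane}.

\section{Notation}

Let $\si$ be the uniform probability measure on the unit sphere of $\R^d$. For a
convex cone $C$ we write $\si(C)$ for the measure of its trace on the sphere and
$C^*:=\{\nu:\nu\cdot x\leq0\mbox{ for all }x\in C\}$ for its polar cone. The
convex cone generated by a set is denoted by $\pos$. The tangent and normal
cones of $K_n$ at $X_n$ and their solid angles are
\begin{gather*}
C_n:=\pos\{X_t-X_n:0\leq t\leq n\},\qquad N_n:=C_n^*,\\
p_n:=\si(C_n),\qquad q_n:=\si(N_n).
\end{gather*}
A step $u$ is forbidden at time $n$ if and only if $u\in C_n^o$. If $u$ is
allowed, there is a unit vector $\nu\in N_n$ with $u\cdot\nu\geq0$, and after
the step $u$ this vector belongs to $N_{n+1}$. Hence $N_n\neq\{0\}$ for all $n$,
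and the allowed steps always include a hemisphere.

As in \cite[Section 5]{Z} we realize the walk by rejection sampling. Let
$U_{n,k}$ $(n,k\geq0)$ be independent with law $\si$ and set
$X_{n+1}:=X_n+U_{n,k}$ for the least $k$ with $U_{n,k}\notin C_n^o$. We say that
there is a \textit{rejection at time $n$} if $U_{n,0}\in C_n^o$.

Martingales and stopping times refer to the filtration $(\F_n)_{n\geq0}$
generated by the walk. A stopping time $s$ may be infinite, and assertions about
it are meant to hold almost surely on $\{s<\infty\}$. The drift and the noise are
\begin{align}
b_n&:=E[X_{n+1}-X_n\mid\F_n]=-\frac1{1-p_n}\int_{C_n}u\ \si(du),\label{drift}\\
\xi_n&:=X_{n+1}-X_n-b_n,\nonumber
\end{align}
so that $\|b_n\|\leq1$ and $\|\xi_n\|\leq2$. For a linear subspace $F$ with
orthogonal projection $\Pi_F$ and for $s\leq n$ put
\[
B^F_{s,n}:=\sum_{t=s}^{n-1}\|\Pi_Fb_t\|\qquad\mbox{and}\qquad
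\rho_{s,n}:=\max_{s\leq t\leq n}\|X_t-X_s\| .
\]

An \textit{$a$-martingale} is a real martingale $(M_n)_{n\geq0}$ with
$|M_{n+1}-M_n|\leq a$ for all $n$. We write $M_{s,n}:=M_n-M_s$. If
$s_0\leq s_1\leq\ldots$ are stopping times and $M^{(0)},M^{(1)},\ldots$ are
$a$-martingales, then
$\sum_i\won\{s_i\leq t<s_{i+1}\}M^{(i)}_{t,t+1}$ $(t\geq0)$ are the increments
of another $a$-martingale. We say that it is obtained by \textit{gluing}.
Azuma's inequality will be used in its maximal form: for an $a$-martingale $M$
and $x>0$,
\begin{equation}\label{azuma}
P\Big[\max_{0\leq t\leq n}M_{m,m+t}\geq x\ \Big|\ \F_m\Big]\leq
\exp\Big(-\frac{x^2}{2a^2n}\Big).
\end{equation}

\section{Some estimates for drift and rejections}

The reflection argument for the first of the following inequalities is the one
used in \cite[Section 2]{CMW}. For $d=2$ compare \cite[Lemma 2]{Z}.

\begin{lemma}\label{basic}
For all $n\geq0$, all $y\in K_n$ and every $\F_n$-measurable subspace $F$,
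\begin{align}
b_n\cdot(X_n-y)&\geq0,\label{out}\\
E\left[\|\Pi_F(X_{n+1}-X_n)\|^2\mid\F_n\right]&\geq\frac{\dim F}{2d},\label{ell}\\
\|b_n\|&\geq\frac{p_n^2}{2\sqrt d}.\label{size}
\end{align}
\end{lemma}

\begin{proof}
Let $w\in C_n$ be a unit vector. If $u\in C_n$ and $u\cdot w<0$, then the mirror
image $u-2(u\cdot w)w$ also lies in $C_n$. This reflection preserves $\si$ and
changes the sign of $u\cdot w$. Hence $\int_{C_n}u\cdot w\ \si(du)\geq0$, and
$b_n\cdot w\leq0$ by (\ref{drift}). Since $y-X_n\in C_n$, we get (\ref{out}).

The conditional law of the step dominates the restriction of $\si$ to a
hemisphere. The even function $\|\Pi_Fu\|^2$ has $\si$-integral $\dim F/d$, and
(\ref{ell}) follows.

Finally, let $\nu\in N_n$ be a unit vector. For $0\leq x\leq1$ we have
$\si\{u:-x\leq u\cdot\nu\leq0\}\leq x\sqrt d/2$. Indeed, for $d=2$ the left side
is $(\arcsin x)/\pi\leq x/2$, and for $d\geq3$ the density of $u\cdot\nu$ is at
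most $\Gamma(d/2)/(\sqrt\pi\,\Gamma((d-1)/2))\leq\sqrt{d/(2\pi)}$. Thus
$-u\cdot\nu$, which is nonnegative on $C_n$, exceeds $p_n/\sqrt d$ on a part of
$C_n$ of measure at least $p_n/2$. By (\ref{drift}),
$b_n\cdot\nu\geq p_n^2/(2\sqrt d)$.
\end{proof}

To count rejections we need three known facts about polyhedral cones
$C\subseteq\R^d$. Let $g$ be a standard Gaussian vector. The \textit{conic
intrinsic volume} $v_k(C)$, $0\leq k\leq d$, is the probability that the point
of $C$ nearest to $g$ lies in the relative interior of a $k$-dimensional face.
These numbers add up to $1$, and $v_d(C)=\si(C)$.

Firstly, let $(S_j)_{j\geq0}$ be a random walk with $S_0=0$ and independent
steps of law $\si$. Let $V_j$ be a sum of independent Bernoulli variables with
parameters $1/(2i)$, $1\leq i\leq j$. The law $\si$ is symmetric and charges no
affine hyperplane. Therefore a formula of Godland and Kabluchko \cite{GK}, which
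builds on \cite{KVZ}, gives
\begin{equation}\label{gk}
E\left[v_k(\pos\{S_1,\ldots,S_j\})\right]=P[V_j=k]\qquad(0\leq k<d\leq j).
\end{equation}
(In these papers the right side is written as the coefficient of $x^k$ in
$(x+1)(x+3)\cdots(x+2j-1)/(2^jj!)$.)

Secondly, if $C$ and $D$ are polyhedral cones and $Q$ is a Haar distributed
orthogonal matrix, then by the kinematic formula in its polar form, see
\cite[Section 5]{AL},
\begin{equation}\label{kin}
E[\si(C+QD)]=\sum_{k+l\geq d}v_k(C)v_l(D).
\end{equation}

Thirdly,
\begin{equation}\label{steiner}
\sum_{k=0}^d2^{k/2}v_k(C)=E\left[\exp\left(\dist(g,C^*)^2/4\right)\right]
\leq\frac1{\si(C^*)}.
\end{equation}
The identity holds because $\dist(g,C^*)^2$ is a mixture of $\chi^2_k$ variables
with weights $v_k(C)$, see \cite[Section 3]{MT}. The inequality is Maurey's
bound $E[\exp(\dist(g,A)^2/4)]\leq1/P[g\in A]$ for closed sets $A$, see
\cite{M}.

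\begin{lemma}\label{rej}
Let $s$ be a stopping time and let $A_{s,m}$ be the event that there is a
rejection at one of the times $s,\ldots,s+m-1$. Then
\begin{align}
P[A_{s,m}\mid\F_s]&\geq1/2&&\mbox{if $m=16^d$},\label{many}\\
P[A_{s,m}\mid\F_s]&\leq2^{-d/2}m(em)^{1/4}/q_s&&\mbox{if $m\geq d$}.\label{few}
\end{align}
\end{lemma}

\begin{proof}
The random walk
\begin{equation}\label{free}
S_j:=U_{s,0}+\ldots+U_{s+j-1,0}\qquad(j\geq0)
\end{equation}
has independent steps of law $\si$ and is independent of $\F_s$. The cone
$D_j:=\pos\{S_i-S_j:0\leq i\leq j\}$ has the same law as
$\pos\{S_0,\ldots,S_j\}$, and this law is invariant under orthogonal maps. On
$A_{s,j}^c$ we have $X_{s+i}=X_s+S_i$ for $i\leq j$ and hence
\begin{equation}\label{sandwich}
D_j\subseteq C_{s+j}\subseteq C_s+D_j .
\end{equation}
By the first inclusion, $A_{s,m}^c$ implies $U_{s+m-1,0}\notin D_{m-1}^o$. For
$m=16^d$ it follows from (\ref{gk}) and Markov's inequality for $2^{-V_{m-1}}$
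that
\[
P[A_{s,m}^c\mid\F_s]\leq P[V_{m-1}\leq d-1]\leq
2^{d-1}\prod_{i=1}^{m-1}\Big(1-\frac1{4i}\Big)\leq\frac{2^{d-1}}{m^{1/4}}=\frac12 .
\]
By the second inclusion in (\ref{sandwich}), the conditional probability that
the first rejection from time $s$ on occurs at time $s+j$ is at most
$E[\si(C_s+D_j)\mid\F_s]$. This quantity is nondecreasing in $j$. For $m\geq d$,
(\ref{gk}), (\ref{kin}) and (\ref{steiner}) give
\begin{align*}
E[\si(C_s+D_m)\mid\F_s]
&\leq2^{-d/2}\sum_{k=0}^d2^{k/2}v_k(C_s)\ E\big[2^{V_m/2}\big]\\
&\leq\frac{2^{-d/2}}{q_s}\prod_{i=1}^m\Big(1+\frac{\sqrt2-1}{2i}\Big)
\leq\frac{2^{-d/2}(em)^{1/4}}{q_s}.
\end{align*}
Summation over $0\leq j<m$ proves (\ref{few}).
\end{proof}

\section{An induction over subspaces}

\begin{prop}\label{key}
There are constants $a_0,\ldots,a_d\geq1$ with $a_0\leq2^{33d}$ and the
following property. For every stopping time $s$ and every $\F_s$-measurable
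subspace $F$ of dimension $k$ there is an $a_k$-martingale $M$ such that
\begin{equation}\label{claim}
n-s\leq a_k\left(B^F_{s,n}+\rho_{s,n}+a_k\right)+M_{s,n}
\qquad\mbox{for all $n\geq s$.}
\end{equation}
\end{prop}

For $k=0$ the term $B^F$ vanishes, and (\ref{claim}) forces the displacement to
grow linearly. The idea of the induction is as follows. If the walker moves a
distance $R$ transversally to $F$, it creates a new chord of the hull. By
(\ref{out}), any later drift along this chord, of either sign, pushes the walker
away from the midpoint of the chord. (The midpoint of a diameter plays a related
role in \cite{Z}.) So only an amount of order $R$ of such drift can accumulate
before the displacement doubles, and for this period we may add the chord to
$F$. If instead the walker moves almost parallel to $F$, its displacement is
accounted for by $B^F$ and the noise.

\begin{proof}[Proof of Proposition \ref{key}]
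\textit{The case $k=d$.} Let $m:=16^d$, $s_j:=s+jm$ and
$Y_j:=B^{\R^d}_{s_j,s_{j+1}}\in[0,m]$, with $Y_j:=0$ if $s=\infty$. Given
$\F_t$, a rejection at time $t$ has probability $p_t$. By (\ref{many}), the sum
of the $p_t$ over $s_j\leq t<s_{j+1}$ therefore has conditional mean at least
$1/2$ given $\F_{s_j}$. By (\ref{size}) and the Cauchy--Schwarz inequality,
\[
E[Y_j\mid\F_{s_j}]\geq\frac1{2\sqrt d}\cdot\frac1{4m}\geq m^{-2}.
\]
Hence the $m^4$-martingale $M^{(j)}_n:=-m^3E[Y_j\mid\F_n]$ satisfies
\[
m\leq m^3Y_j+M^{(j)}_{s_j,s_{j+1}}\qquad\mbox{and}\qquad
M^{(j)}_{s_j,n}\geq-m^4\quad(n\geq s_j).
\]
Gluing gives $n-s\leq m^3B^{\R^d}_{s,n}+m+m^4+M_{s,n}$ for all $n\geq s$. Thus
(\ref{claim}) holds with $a_d:=m^4=2^{16d}$.

\medskip
\textit{From $k+1$ to $k$.} Let $\dim F=k<d$. We abbreviate $\Pi:=\Pi_F$,
$\Pi^\perp:=\Pi_{F^\perp}$, $B:=B^F$ and $a:=a_{k+1}$, and fix
\begin{equation}\label{const}
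\ka:=\frac{d-k}{2d}\leq\frac12,\qquad\eps:=\frac{\sqrt\ka}8\leq\frac18,\qquad
r:=\frac{160a}\eps,\qquad a_k:=\frac{5r}\ka .
\end{equation}
We divide the time after $s$ into \textit{cycles}, and each cycle into
\textit{stages}. The first cycle starts at $s$, and every further cycle starts
when its predecessor ends. Consider a cycle starting at the stopping time
$\tau_0$. Put $Z_t:=X_t-X_{\tau_0}$, $R_0:=r$ and
\[
\tau_1:=\inf\{t>\tau_0:\|\Pi^\perp Z_t\|\geq\eps r\mbox{ or }\|Z_t\|\geq r\}.
\]
If $i\geq1$ and $\tau_i<\infty$, let $R_i:=\max\{r,\|Z_{\tau_i}\|\}$. If
$\|\Pi^\perp Z_{\tau_i}\|<\eps R_i$, the cycle ends at $T:=\tau_i$. Otherwise it
continues with
\[
\tau_{i+1}:=\inf\{t>\tau_i:\|Z_t\|\geq2R_i\}.
\]
Stage $i$ lasts from $\tau_i$ to $\tau_{i+1}$ and contains at least one step.
We set $T:=\infty$ if the cycle never ends.

Note that $R_{i+1}=\|Z_{\tau_{i+1}}\|\geq2R_i$ for $i\geq1$. Moreover, the cycle
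cannot end at $\tau_1$ if $\|Z_{\tau_1}\|<r$, since then
$\|\Pi^\perp Z_{\tau_1}\|\geq\eps r=\eps R_1$. Consequently, if the cycle ends
at $T=\tau_{j+1}$, then
\begin{equation}\label{end}
\|Z_T\|\geq r,\qquad\|\Pi Z_T\|\geq\tfrac34\|Z_T\|,\qquad
R_0+\ldots+R_j\leq2\|Z_T\| .
\end{equation}

We claim that for every $i\geq0$ there is an $(r/\ka)$-martingale $M^{(i)}$ such
that, whenever stage $i$ takes place,
\begin{equation}\label{stage}
n-\tau_i\leq\frac{rR_i}{16}+\frac{2r}\ka B_{\tau_i,n}+M^{(i)}_{\tau_i,n}
\qquad(\tau_i\leq n\leq\tau_{i+1}).
\end{equation}

First let $i=0$ and $\tau_0\leq t<\tau_1$. The increment
$\Delta_t:=\|\Pi^\perp Z_{t+1}\|^2-\|\Pi^\perp Z_t\|^2$ satisfies
$|\Delta_t|\leq2\eps r+1\leq r/2$. By (\ref{ell}), (\ref{out}) and $\|Z_t\|<r$,
\[
E[\Delta_t\mid\F_t]\geq\ka+2b_t\cdot Z_t-2b_t\cdot\Pi Z_t\geq\ka-2r\|\Pi b_t\| .
\]
For $\tau_0\leq n\leq\tau_1$ we have
$\sum_{t=\tau_0}^{n-1}\Delta_t=\|\Pi^\perp Z_n\|^2\leq(2\eps r)^2=\ka r^2/16$.
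This gives (\ref{stage}) if $M^{(0)}$ has the increments
$(E[\Delta_t\mid\F_t]-\Delta_t)/\ka$ during stage $0$ and is constant otherwise.

Now let $i\geq1$ and write $z:=Z_{\tau_i}$ and $R:=R_i$. If stage $i$ takes
place, then $\|z\|\leq R$ and $\|\Pi^\perp z\|\geq\eps R$. So $G:=F+\R z$ is an
$\F_{\tau_i}$-measurable subspace of dimension $k+1$, and
\begin{equation}\label{proj}
\|\Pi_Gb_t\|\leq\|\Pi b_t\|+\frac{|b_t\cdot z|+|b_t\cdot\Pi z|}{\eps R}
\leq\frac2\eps\|\Pi b_t\|+\frac{|b_t\cdot z|}{\eps R}.
\end{equation}
For $t\geq\tau_i$ both $b_t\cdot Z_t$ and $b_t\cdot(Z_t-z)$ are nonnegative, by
(\ref{out}) with $y=X_{\tau_0}$ and $y=X_{\tau_i}$. Their difference is at most
their sum in absolute value, that is, $|b_t\cdot z|\leq2b_t\cdot(Z_t-z/2)$.
Since $Z_{t+1}=Z_t+b_t+\xi_t$, it follows that
\[
|b_t\cdot z|\leq\|Z_{t+1}-z/2\|^2-\|Z_t-z/2\|^2-2\xi_t\cdot(Z_t-z/2).
\]
For $\tau_i\leq n\leq\tau_{i+1}$ we have $\|Z_n\|\leq2R+1$, whence
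$\|Z_n-z/2\|\leq3R$ and $\rho_{\tau_i,n}\leq4R$. Summing the last display and
using (\ref{proj}) we obtain
\[
B^G_{\tau_i,n}\leq\frac2\eps B_{\tau_i,n}+\frac{9R}\eps+\widetilde M_{\tau_i,n}
\qquad(\tau_i\leq n\leq\tau_{i+1})
\]
with a $(12/\eps)$-martingale $\widetilde M$. We apply the induction hypothesis
to $G$ and to the stopping time which equals $\tau_i$ if stage $i$ takes place
and $\infty$ otherwise. Because $\rho_{\tau_i,n}+a\leq5R\leq R/\eps$, the result
is
\[
n-\tau_i\leq\frac{10aR}\eps+\frac{2a}\eps B_{\tau_i,n}+M^{(i)}_{\tau_i,n}
\qquad(\tau_i\leq n\leq\tau_{i+1})
\]
with a $(13a/\eps)$-martingale $M^{(i)}$. By (\ref{const}) this implies
(\ref{stage}).

Next we bound the displacement parallel to $F$. The function
$f(x):=\sqrt{r^2+\|\Pi x\|^2}-r$ is nonnegative. Its gradient lies in $F$ and
has norm at most $1$, and its Hessian has operator norm at most $1/r$. By
Taylor's formula,
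\begin{equation}\label{long}
f(Z_n)\leq B_{\tau_0,n}+\frac{n-\tau_0}{2r}+
\sum_{t=\tau_0}^{n-1}\nabla f(Z_t)\cdot\xi_t\qquad(n\geq\tau_0),
\end{equation}
where the terms of the last sum are increments of a $2$-martingale.

Suppose that stage $j$ takes place and $\tau_j\leq n\leq\tau_{j+1}$. We sum
(\ref{stage}) over the stages $0,\ldots,j$ up to time $n$, add $r$ times
(\ref{long}), subtract $(n-\tau_0)/2$ from both sides and multiply by $2$. Since
$\ka\leq1/2$, this yields
\begin{equation}\label{cycle}
n-\tau_0\leq\Big(\frac r8\sum_{i=0}^jR_i-2rf(Z_n)\Big)
+\frac{5r}\ka B_{\tau_0,n}+M'_{\tau_0,n}.
\end{equation}
Here $M'$ is made from the glued $M^{(i)}$ and the martingale in (\ref{long}).
It does not depend on $j$ or $n$, and its increments are bounded by
$2r/\ka+4r\leq a_k$.

If $n=T$, then the bracket in (\ref{cycle}) is not positive. Indeed,
$\sqrt{r^2+9x^2/16}\geq r+x/4$ for $x\geq r$, so (\ref{end}) gives
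$f(Z_T)\geq\|Z_T\|/4$, and the bracket is at most $r\|Z_T\|/4-r\|Z_T\|/2$. For
arbitrary $n$ as above we have
\[
\sum_{i=0}^jR_i\leq r+2R_j\leq3r+2\rho_{\tau_0,n}\leq3r+4\rho_{s,n},
\]
so that the bracket is at most $r(r+\rho_{s,n})$.

Given $n\geq s$, we add up (\ref{cycle}) over the cycles completed by time $n$
and the one in progress. After gluing the martingales of all cycles we arrive at
\[
n-s\leq r(r+\rho_{s,n})+a_kB_{s,n}+M_{s,n}
\]
with an $a_k$-martingale $M$. As $r\leq a_k$, this proves (\ref{claim}).

Finally, (\ref{const}) says that $a_k=6400\,(2d/(d-k))^{3/2}a_{k+1}$. Using
$d^d/d!\leq e^d$ and $6400\,(2e)^{3/2}<2^{17}$ we get
$a_0\leq2^{17d}a_d=2^{33d}$.
\end{proof}

\section{Linear growth of the displacement and proof of Theorem \ref{main}}

The walker is unlikely to fall far behind its maximal displacement.

\begin{lemma}\label{back}
For all $m\geq0$, $n\geq1$ and $\eta>0$,
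\[
P\left[\rho_{m,m+n}-\|X_{m+n}-X_m\|\geq\eta n\mid\F_m\right]
\leq2\exp(-\eta^2n/32).
\]
\end{lemma}

\begin{proof}
For $t\geq m$, Jensen's inequality and (\ref{out}) give
\[
E\left[\|X_{t+1}-X_m\|\mid\F_t\right]\geq\|X_t-X_m+b_t\|\geq\|X_t-X_m\| .
\]
So $\|X_t-X_m\|$ is the sum of a nondecreasing process and $M_{m,t}$ for some
$2$-martingale $M$. Hence the difference in question is at most
$2\max_{t\leq n}|M_{m,m+t}|$. Now apply (\ref{azuma}) to $M$ and $-M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a:=2^{33d}$ and $n\geq1$. Proposition \ref{key} with $F=\{0\}$ and $s=m$
provides an $a$-martingale $M$ with
$n\leq a\rho_{m,m+n}+a^2+M_{m,m+n}$. If $n\geq4a^2$, then
$\rho_{m,m+n}\leq n/(4a)$ implies $M_{m,m+n}\geq n/2$. By (\ref{azuma}),
\[
P\left[\rho_{m,m+n}\leq n/(4a)\mid\F_m\right]\leq2\exp\left(-n/(8a^2)\right).
\]
This also holds for $n<4a^2$, where the right side exceeds $1$. Together with
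Lemma \ref{back} for $\eta=1/(8a)$ it shows that
\[
P\left[\|X_{m+n}-X_m\|\leq n/(8a)\mid\F_m\right]
\leq4\exp\left(-n/(2^{11}a^2)\right).
\]
Since $c_d=2^{-3d}/a\leq1/(64a)$, we obtain (\ref{ldp}). The almost sure bound
follows by the Borel--Cantelli lemma.
\end{proof}

\section{Growth of the mean width and proof of Theorem \ref{upper}}

The mean width of $K_n$ can grow appreciably only when the normal cone is large.
By (\ref{few}), however, a large normal cone is typically followed by an
exponentially long period without rejections, in which the walk moves
diffusively.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\delta:=2^{-d/10}$ and $m:=\lceil\delta^{-2}\rceil\leq2\delta^{-2}$. Since
$\|X_n\|\leq n$, we may assume $18d\delta<1$, and then $m\geq d$. Define
\[
h_n(\nu):=\max_{0\leq t\leq n}X_t\cdot\nu\qquad\mbox{and}\qquad
W_n:=\int h_n(\nu)\ \si(d\nu).
\]
We have $h_n(\nu)\geq(X_n\cdot\nu)^+$ and
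$\int\nu_1^+\,d\si\geq\frac12\int\nu_1^2\,d\si=1/(2d)$. Moreover,
$0\leq h_{n+1}(\nu)-h_n(\nu)\leq\won\{\nu\in N_{n+1}\}$ for unit vectors $\nu$.
Therefore
\begin{equation}\label{width}
\|X_n\|\leq2dW_n\qquad\mbox{and}\qquad0\leq W_{n+1}-W_n\leq q_{n+1}\leq1 .
\end{equation}
Note that $q_0=1$. Let $s_0:=0$ and
$s_{i+1}:=\inf\{n\geq s_i+m:q_n\geq\delta\}$. Put
$Y_i:=W_{s_i+m}-W_{s_i}\in[0,m]$ if $s_i<\infty$, and $Y_i:=0$ otherwise. If $t$
lies in none of the intervals $[s_i,s_i+m)$, then either $q_{t+1}<\delta$ or
$t+1$ is one of the $s_i$. Since $s_i\geq im$, (\ref{width}) implies
\begin{equation}\label{blocks}
W_n\leq\delta n+\sum_{0\leq i\leq n/m}(1+Y_i).
\end{equation}

By (\ref{few}) and $q_{s_i}\geq\delta$,
\[
P[A_{s_i,m}\mid\F_{s_i}]\leq\delta^5\cdot2\delta^{-2}(2e\delta^{-2})^{1/4}
\delta^{-1}\leq4\delta .
\]
On the complement of $A_{s_i,m}$ we have
$Y_i\leq\int\max_{0\leq j\leq m}S_j\cdot\nu\ \si(d\nu)$, where $(S_j)$ is the
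walk (\ref{free}) for $s=s_i$. By Doob's $L^2$ inequality this integral has mean
at most $2\sqrt m$. Since $1\leq\sqrt m\leq m\delta$, we conclude that
\[
E[1+Y_i\mid\F_{s_i}]\leq1+2\sqrt m+4m\delta\leq7m\delta .
\]
The $Y_i$ are bounded, and $Y_i$ is $\F_{s_{i+1}}$-measurable. By Azuma's
inequality for the filtration $(\F_{s_i})_{i\geq0}$, the probability that the
sum in (\ref{blocks}) exceeds $8\delta n$ decays exponentially in $n$. Outside
this event, $\|X_n\|\leq2dW_n\leq18d\delta n$. The Borel--Cantelli lemma gives
the almost sure statement.
\end{proof}

\section{Growth of the perimeter and proof of Theorem \ref{plane}}

In this section $d=2$. Let $L(H)$ be the perimeter of a nonempty compact convex
set $H$, counted as twice the length if $H$ is a segment. By Cauchy's formula,
$L(H)$ is the integral of $\max_{y\in H}y\cdot\nu$ over the unit circle with
respect to arc length. We consider
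\[
\Psi_n:=\max\left\{\dist(X_n,H)+2L(H):\emptyset\neq H\subseteq K_n
\mbox{ compact and convex}\right\}.
\]
The maximum is attained by Blaschke's selection theorem. The term
$\dist(X_n,H)$ takes the place of the distance from a diameter used in \cite{Z}.

\begin{lemma}\label{psi}
For all $n\geq0$ we have $\Psi_{n+1}-\Psi_n\geq-1$ and
\begin{gather}
E\left[\min\{\Psi_{n+1}-\Psi_n,1\}\mid\F_n\right]\geq\frac6{5\pi},\label{gain}\\
\Psi_n\leq(4\pi+2/17)\,\rho_{0,n}.\label{cap}
\end{gather}
\end{lemma}

\begin{proof}
The case $n=0$ is clear from $\Psi_0=0$ and $\Psi_1\geq1$. Let $n\geq1$ and fix
$X_0,\ldots,X_n$. Almost surely $C_n$ is a sector with some angle
$\theta\in[0,\pi]$. Let $H$ be a maximizer for $\Psi_n$ and $r:=\dist(X_n,H)$.
Since $H\subseteq K_{n+1}$,
\begin{equation}\label{keep}
\min\{\Psi_{n+1}-\Psi_n,1\}\geq\dist(X_{n+1},H)-r\geq-1 .
\end{equation}
If $r=0$, the middle term is at least $\dist(X_{n+1}-X_n,C_n)$, which has mean
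$(2+\pi-\theta)/(2\pi-\theta)\geq2/\pi$. Also
$\Psi_n=2L(H)\leq4\pi\rho_{0,n}$. So we may assume $r>0$.

Let $w$ be the unit vector pointing from the nearest point of $H$ to $X_n$. Then
\begin{equation}\label{half}
(X_n-y)\cdot w\geq r\qquad(y\in H).
\end{equation}
The vector $-w$ splits $C_n$ into sectors with angles $\phi_1\leq\phi_2$, where
$\phi_1+\phi_2=\theta$. By (\ref{half}), the mean of the middle term in
(\ref{keep}) is at least
\begin{equation}\label{sines}
b_n\cdot w=\frac{\sin\phi_1+\sin\phi_2}{2\pi-\phi_1-\phi_2}.
\end{equation}

The maximality of $H$ prevents these angles from being small. Suppose that
$\phi_i<\pi/2$, and let $w'$ be the unit vector orthogonal to $w$ on the side of
the $i$-th sector. Every $y\in H$ has the form $X_n-xw+x'w'$ with $x\geq r$ and
$x'\leq x\tan\phi_i$. For $\nu=w\cos\psi+w'\sin\psi$ with
$0\leq\psi\leq\pi/2-\phi_i$ this gives
\[
(X_n-y)\cdot\nu\geq r\cos(\psi+\phi_i)/\cos\phi_i\qquad(y\in H).
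\]
The integral of the right side over these $\psi$ is $r\gamma_i$, where
\[
\gamma_i:=(1-\sin\phi_i)/\cos\phi_i=\tan(\pi/4-\phi_i/2).
\]
Set $\gamma_i:=0$ if $\phi_i\geq\pi/2$. Cauchy's formula now yields
$L(K_n)-L(H)\geq r(\gamma_1+\gamma_2)$. On the other hand,
$r+2L(H)\geq2L(K_n)$ by maximality. Hence $\gamma_1+\gamma_2\leq1/2$.

If $\phi_i\leq\pi/2$, then
\[
\sin\phi_i=\frac{1-\gamma_i^2}{1+\gamma_i^2}\geq1-\frac45\gamma_i
\qquad\mbox{and}\qquad
\phi_i=\frac\pi2-2\arctan\gamma_i\geq\frac\pi2-2\gamma_i .
\]
For $\phi_2\leq\pi/2$ the quotient (\ref{sines}) is therefore at least
$8/(5(\pi+1))\geq6/(5\pi)$. For $\phi_2>\pi/2$ consider the concave function
\[
\phi\mapsto\sin\phi_1+\sin\phi-\frac6{5\pi}(2\pi-\phi_1-\phi)
\qquad\mbox{on }[\pi/2,\pi-\phi_1].
\]
It is nonnegative at $\pi/2$ by the computation just made, and at $\pi-\phi_1$
because $\sin\phi_1\geq3/5$. So it is nonnegative at $\phi_2$. This proves
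(\ref{gain}).

For (\ref{cap}) write $\rho:=\rho_{0,n}$ and $r=\rho(1-\cos\alpha)$ with
$\alpha\in[0,\pi]$. By (\ref{half}), $H$ is contained in
$\{y:\|y\|\leq\rho,\ y\cdot w\leq\rho\cos\alpha\}$, which has perimeter
$2\rho(\pi-\alpha+\sin\alpha)$. Thus
\[
\Psi_n/\rho\leq4\pi+(1-\cos\alpha)-4(\alpha-\sin\alpha).
\]
The right side is largest when $\tan(\alpha/2)=1/4$. There $1-\cos\alpha=2/17$,
and (\ref{cap}) follows since $\alpha\geq\sin\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The truncated increments in (\ref{gain}) lie in $[-1,1]$, and the sum of the
first $n$ of them is at most $\Psi_n$. Since $6/(5\pi)>0.381$, Azuma's
inequality shows that $P[\Psi_n\leq0.381\,n]$ decays exponentially. By
(\ref{cap}) and $4\pi+2/17<12.69$, so does $P[\rho_{0,n}\leq cn]$ for
$c:=0.381/12.69>0.03$. Lemma \ref{back} with $m=0$ and $\eta=c-0.03$ gives the
large deviation estimate, and the Borel--Cantelli lemma completes the proof.
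\end{proof}

\end{document}
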